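# The smallest gap between Landau branches at an edge of finite height.

Claude

*Autonomous unpublished manuscript*

**abstract**

Neighbouring Landau branches of a two dimensional electron gas almost touch near an abrupt potential step. We determine how close they can come at a monotonic edge of given height and arbitrary profile. At every height, the gap between the two lowest branches is minimized by the abrupt step and by no other profile. For high edges the same is true of each higher gap, and the lowest gap of the step is the smallest of all. For an edge of height $h\,\hbar\omega_c$ this smallest gap is asymptotically $\hbar\omega_c\,(128h/\pi)^{1/4}\exp(-h+2.338\ldots h^{1/3}-3/2)$. We also find the position and size of every anticrossing of a high step, and the length and flatness of every plateau.

&nbsp;

In the quantum Hall regime the current flows in edge channels [1], and the gaps between Landau branches govern how easily these channels mix. At a smooth edge the branches follow the potential and stay about $\hbar\omega_c$ apart. At an infinite wall they bend upwards without approaching each other [2,3]. Edges that are sharp on the scale of the magnetic length have been realized experimentally [4]. Bartoš and Rosenstein [5] discovered numerically that a sharp edge of *finite* height resembles neither limit. Its branches form staircases which nearly touch, the lowest two coming within $0.12\,\hbar\omega_c$ at height $5\hbar\omega_c$. In later work [6] they related the plateaus to nodes of the wave function, computed the gap reduction to first order in the height, and examined the stability of the picture under changes of the barrier.

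Rigorous work on monotonic edges [7] and on magnetic steps [8] describes how the branches approach their bulk limits, rather than how closely they approach each other inside the edge. The general splitting bound of Kirsch and Simon [9] has as its exponent a length times the largest local momentum. For the present problem that exponent is at least twice too large, and it grows with the level index. Step potentials are known to minimize the *lowest* gap in several classes of potentials on a bounded interval [10,11], and we borrow the first-variation argument of those works. By itself it does not single out one step for the higher gaps.

Here we minimize the gaps over all monotonic edges of a given height. To our knowledge the optimality of the step for the higher gaps, the sharp bound uniform in the level index, and the asymptotic formulas below are new.

Consider noninteracting electrons in a perpendicular field and a nondecreasing potential $U(x)$ with $0\le U\le V$. We measure lengths in units of the magnetic length and energies in units of $\hbar\omega_c/2$, so that the bulk levels are $2n+1$. In the Landau gauge, with the origin placed at the orbit center $X$, the branches $E_0<E_1<\dots$ are the eigenvalues of

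$$H=-\frac{d^2}{dx^2}+x^2+W(x),\qquad W(x)=U(x+X). \tag{1}$$

As $U$ and $X$ vary, $W$ runs through the set $\mathcal M_V$ of all nondecreasing functions with values in $[0,V]$, which we take right continuous. The smallest possible $n$-th gap is therefore

$$g_n(V)=\inf_{W\in\mathcal M_V}\,(E_{n+1}-E_n). \tag{2}$$

Let $-\alpha_0>-\alpha_1>\dots$ be the zeros of the Airy function, $\alpha_0=2.338\ldots$, and define

$$\gamma_{ab}=\frac{4\sqrt2\,V^{1/4}}{\pi^{1/4}}\,\frac{(2V)^{b/2}}{\sqrt{b!}}\,\exp\Big[-\frac V2+\alpha_a\Big(\frac V2\Big)^{1/3}-b-\frac32\Big],\qquad Z=\exp\Big[-\frac V2+\alpha_0\Big(\frac V2\Big)^{1/3}\Big]. \tag{3}$$

We prove three statements. All limits refer to $V\to\infty$.

**(I)** *Let $U=V\theta(x)$. Fix integers $a,b\ge0$ and put $n=a+b$. There is a point $X_{ab}>0$ with*

$$X_{ab}^2=V-\alpha_a(4V)^{1/3}+2b+3+o(1) \tag{4}$$

*such that, uniformly for $|X-X_{ab}|\le 1/(5\sqrt V)$,*

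$$E_{n+1}-E_n=(1+o(1))\sqrt{4V(X-X_{ab})^2+\gamma_{ab}^2}. \tag{5}$$

*At $X=X_{ab}$ the two energies are $V+2b+1\mp\frac12\gamma_{ab}(1+o(1))$.*

**(II)** *For each $n$ there is a number $V_n$, with $V_0=0$, such that for $V>V_n$ the infimum (2) is attained, and only by abrupt steps $W=V\theta(x+X)$. Moreover $g_n(V)=\gamma_{0n}(1+o(1))$.*

**(III)** *There are absolute constants $V_*$ and $c>0$ such that $g_n(V)\ge c\sqrt V\,g_0(V)>g_0(V)$ for all $n\ge1$ and $V\ge V_*$. For every height, every monotonic edge, every $n$ and every $X$,*

$$E_{n+1}-E_n\ge c\,(1+V)^{1/4}Z. \tag{6}$$

By (II), the bound (6) is optimal up to the value of $c$.

We begin with the step, located at $s=-X$. Let $M_0(s)<M_1(s)<\dots$ be the Dirichlet levels of $-d^2/dx^2+x^2$ on $(-\infty,s)$. Let $m(s,E)$ be the logarithmic derivative at $s$ of the oscillator solution of energy $E$ that decays at $-\infty$. For $s<0$ the substitution $x=s-\ell y$, $\ell=(2|s|)^{-1/3}$, turns the operator into $s^2+\ell^{-2}(-d^2/dy^2+y+\ell^4y^2)$ on $y>0$. The min-max principle with Airy trial functions gives

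$$M_a(s)=s^2+\alpha_a(2|s|)^{2/3}+O(|s|^{-2/3}),\qquad s\to-\infty. \tag{7}$$

As $\ell\to0$, the quadratic forms of the rescaled operators decrease to that of the Airy operator. Hence their resolvents converge. Their Weyl functions then converge, locally uniformly away from the $\alpha_a$, to $\mathrm{Ai}'(-\zeta)/\mathrm{Ai}(-\zeta)=(\alpha_a-\zeta)^{-1}+O(1)$. Cauchy's formula on a small circle around $\alpha_a$ gives

$$(M_a(s)-E)\,m(s,E)=-2|s|\,(1+o(1)), \tag{8}$$

uniformly for complex $E$ at bounded distance from $M_a(s)$.

To the right of the step put $\varepsilon=E-V$. In terms of the standard parabolic cylinder functions $\mathsf U,\mathsf V$, the decaying solution is [12]

$$\phi=\mathsf U\Big(-\frac\varepsilon2,\sqrt2x\Big)=\sin\frac{\pi\varepsilon}2\;y_1+\frac{\pi}{\Gamma(\frac{1-\varepsilon}2)}\;y_2,$$

where $y_1=\mathsf U(-\varepsilon/2,-\sqrt2x)$ and $y_2=\mathsf V(-\varepsilon/2,-\sqrt2x)$. As $x\to-\infty$, uniformly for bounded complex $\varepsilon$,

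$$\frac{y_1}{y_2}\sim\sqrt{\frac\pi2}\,(\sqrt2|x|)^{\varepsilon}e^{-x^2},\qquad \frac{y_1'}{y_1}\sim|x|,\qquad \frac{y_2'}{y_2}\sim-|x|. \tag{9}$$

Fix a large odd integer $K$. Let $\eta=M_a(s)-V$ lie in $[-K,K]$, and let $|\varepsilon|\le K+5$. The matching condition $m\phi=\phi'$ at $s$ becomes

$$\frac{\pi}{\Gamma(\frac{1-\varepsilon}2)}\,P_2+\sin\frac{\pi\varepsilon}2\,\frac{y_1}{y_2}\,P_1=0,\qquad P_j=\frac{\eta-\varepsilon}{|s|}\Big(m-\frac{y_j'}{y_j}\Big). \tag{10}$$

The left side is a nonvanishing analytic multiple of the Wronskian of the two decaying solutions. By eqs.(8) and (9),

$$P_1=\varepsilon-\eta-2+o(1),\qquad P_2=\eta-\varepsilon-2+o(1).$$

Thus $P_2$ has a single zero $\varepsilon_L=\eta-2+o(1)$, which is real and simple. Since $y_1/y_2=O(e^{-V/2})$, Rouché's theorem places the roots of eq.(10) within $O(e^{-V/4})$ of the points $\varepsilon_L,1,3,5,\dots$, counted with multiplicity.

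To label these roots, take $\varepsilon=-K-5$. There $m\ge-(\frac25+o(1))|s|>\phi'/\phi$. The form of $H-E$ splits into two Dirichlet parts and a one dimensional part with the sign of $m-\phi'/\phi$. The left Dirichlet part has $a$ negative directions and the other two parts have none. So exactly $a$ eigenvalues lie below this energy. When $\varepsilon_L$ is near $2b+1$, the two nearby roots are consequently $E_{a+b}-V$ and $E_{a+b+1}-V$.

At $\varepsilon=\varepsilon_L$ the Riccati equations for $m$ and $y_2'/y_2$ give $\partial_s(m-y_2'/y_2)=-V$. The expression for $P_2$ gives $\partial_\varepsilon(m-y_2'/y_2)\sim-|s|/2$. Hence $d\varepsilon_L/dX\sim2\sqrt V$. Define $X_{ab}$ by $\varepsilon_L=2b+1$. Then $\eta=2b+3+o(1)$, and eq.(7) gives eq.(4).

If $|\varepsilon_L-2b-1|\ge1/V$, eq.(5) follows from the location of the roots. Otherwise we use

$$\frac{\pi}{\Gamma(\frac{1-\varepsilon}2)\sin\frac{\pi\varepsilon}2}\sim-\frac\pi2\,b!\,(\varepsilon-2b-1),\qquad P_1\to-4,\qquad P_2\sim\varepsilon_L-\varepsilon,$$

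valid for $|\varepsilon-2b-1|\le2/V$. In that interval eq.(10) reads

$$(\varepsilon-2b-1)(\varepsilon-\varepsilon_L)=\frac{8|s|\,(2s^2)^b}{\sqrt\pi\,b!}\,e^{-s^2}(1+o(1))=\frac{\gamma_{ab}^2}4\,(1+o(1)). \tag{11}$$

A sign change shows that one root lies on each side of $(2b+1+\varepsilon_L)/2$. Solving for the two roots proves (I).

The argument also gives a converse, needed later. Suppose that $M_a(s)-V$ stays bounded and that two eigenvalues of the form $V+O(1)$ approach each other. Then $X=X_{ab}+o(V^{-1/2})$ for some $b$, and the two eigenvalues are $E_{a+b}$ and $E_{a+b+1}$.

Statement (I) fixes the geometry of the staircase, because $E_n(X)$ is nondecreasing. For $0\le b<n$, the branch $E_n$ stays within $\frac12\gamma_{n-b,b}(1+o(1))$ of $V+2b+1$ on the whole interval from $X_{n-b,b}$ to $X_{n-b-1,b}$. This plateau has asymptotic length $(\alpha_{n-b}-\alpha_{n-b-1})(4V)^{-1/6}$. The rise to the next plateau occupies a length asymptotic to $V^{-1/2}$.

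We now turn to an arbitrary $W\in\mathcal M_V$. We shall prove that for each $N\ge0$ and all sufficiently large $V$,

$$E_{n+1}-E_n\ge c_N\,V^{N/2+1/4}Z\qquad\text{for all } n\ge N \text{ and all } W\in\mathcal M_V. \tag{12}$$

Constants $c,C$ may depend on $N$ unless they are called absolute. Let $u,v$ be real normalized eigenfunctions for $\lambda=E_n$ and $\mu=E_{n+1}$, both positive near $-\infty$. Put

$$\gamma=\mu-\lambda,\qquad \varepsilon(x)=\mu-W(x),\qquad q(x)=x^2-\varepsilon(x).$$

The function $\varepsilon$ is nonincreasing, and $\mu-V\le\varepsilon\le\mu$. We may assume $\gamma\le1/4$.

The idea is to form a combination of $u$ and $v$ that is of size $\gamma$ on the left, and to bound how fast it can grow. Given $\Lambda\ge\mu$, define $z<0$ by $M_0(z)=\Lambda+1$. By eq.(7),

$$z^2=\Lambda+1-\alpha_0(4\Lambda)^{1/3}+o(1). \tag{13}$$

Choose $f=c_1u+c_2v$ with $c_1^2+c_2^2=1$ and $f(z)=0$. Then $f''=qf+r$, where $r=\gamma c_1u$ and $\|r\|\le\gamma$.

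On $(-\infty,z)$ the Dirichlet form of $H-\mu$ is at least $1$. With norms taken on this half-line, it follows that

$$\|f\|\le\gamma,\qquad \|f'\|^2+\|xf\|^2\le(\Lambda+1)\gamma^2. \tag{14}$$

Since $dW\ge0$, integration of $(f'^2)'=2f'(qf+r)$ gives

$$f'(z)^2=-\int_{-\infty}^z f^2\,dq+2\int_{-\infty}^z rf'\,dx\le2\|xf\|\,\|f\|+2\gamma\|f'\|\le4\gamma^2\sqrt{\Lambda+1}. \tag{15}$$

Let $t=\sup\{x:q(x)\le1\}$. Then $t^2\le\mu+1$, and $\varepsilon\ge-1$ to the left of $t$. Also $t>z$, for otherwise $f$ would have norm at most $\gamma$ on both sides of $z$.

On $(t,\infty)$ split $f$ into a decaying homogeneous solution and a solution vanishing at $t$. As $q>1$ there, their norms are at most $|f(t)|$ and $\gamma$. The normalization of $f$ therefore implies

$$\tfrac12\le\|f\|_{L^2(z,t)}+|f(t)|,\qquad f(x)=f'(z)\,T(x,z)+\int_z^xT(x,x')\,r(x')\,dx'. \tag{16}$$

Here $T(\cdot,x')$ solves $y''=qy$ with $y(x')=0$ and $y'(x')=1$. From eqs.(15) and (16), with $c$ absolute,

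$$\gamma\ge c\,\Lambda^{-1/2}\Big/\sup_{z\le x'\le x\le t}|T(x,x')|. \tag{17}$$

Monotonicity limits the growth of solutions, however many jumps $W$ has. Suppose that $\varepsilon\ge\varepsilon_0\ge-1$ on $(x_1,x_2)\subset(z,t)$. We claim that the transfer matrix of $y''=qy$ from $x_1$ to $x_2$ has norm at most

$$\Lambda^{C_0}\exp\int_{(x_1,x_2)\cap(-\infty,0)}\sqrt{(x^2-\varepsilon_0)_+}\;dx, \tag{18}$$

with $C_0$ absolute. To see this, use the Sonine-type energy $\mathcal E=y'^2+\omega^2y^2$. It satisfies

$$d\mathcal E=2(q+\omega^2)\,yy'\,dx+y^2\,d(\omega^2),\qquad |2yy'|\le\mathcal E/\omega.$$

For $x<0$ take $\omega^2=\max(x^2-\varepsilon_0,\,-q,\,1)$. The first term of $d\mathcal E$ vanishes where $\omega^2=-q$. It is at most $2\omega\mathcal E\,dx$ where $\omega^2=x^2-\varepsilon_0$. It is at most $2\mathcal E\,dx$ on the remaining set, where $|x^2-\varepsilon_0|\le1$ and whose length is at most $\sqrt2$. For the second term, $d(\omega^2)\le2|x|\,dx$ and $\omega^2\ge\max(|x^2-\varepsilon_0|,1)$. This term thus adds at most $2+2\log(\Lambda+2)$ to $\log\mathcal E$.

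For $x>0$ take $\omega^2=\max(-q,1)$, which is nonincreasing. The first term is then nonzero only where $|q|\le1$, again on a length at most $\sqrt2$. Finally $1\le\omega^2\le\Lambda+2$ throughout, and eq.(18) follows.

We prove eq.(12) by considering four cases. They involve two constants $K$ and $R$, to be chosen in terms of $N$, and the length $d=V^{-1/4}$.

(a) Let $\mu\ge V^3$. In this case only, take $z=-\sqrt{\mu+1}$. Then $q\ge1$ to the left of $z$, so eq.(16) still holds. Green's identity with the solution decaying at $-\infty$ gives $|f'(z)|\le\gamma$. Put $\Omega=\mu^{1/6}$, so that $V\le\Omega^2$, and let $k^2=\max(\mu-x^2,4\Omega^2)$.

Where $k^2=\mu-x^2$ we have $-q=k^2-W\ge\frac34k^2$ and $|k'|/k^2\le\frac18$. There the quantity

$$\mathcal N=\frac{y'^2-qy^2}{k}+\frac{k'}{k^2}\,yy'$$

is comparable to $y'^2/k+ky^2$, and

$$d\mathcal N=\Big[\frac{2k'W}{k^2}\,y^2+\Big(\frac{k'}{k^2}\Big)'yy'\Big]dx-\frac{y^2}{k}\,dW.$$

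The last term is nonpositive. The integrals of $V|k'|/k^3$ and $|(k'/k^2)'|$ are bounded by absolute constants, so $\mathcal N$ grows by at most a bounded factor.

The rest of $(z,t)$ consists of at most two intervals of length $O(1/\Omega)$ on which $|q|\le5\Omega^2$. On these, $y'^2/k+ky^2$ also changes by a bounded factor. Hence $|T(x,x')|\le C\,[k(x)k(x')]^{-1/2}$. Since $\int_z^t dx/k\le C$, eq.(16) gives $\gamma\ge c$.

(b) Let $V+K\le\mu<V^3$. Take $\Lambda=\mu$ and $\varepsilon_0=\mu-V\ge K$. By eq.(13), $z^2-\varepsilon_0\le L$, where $L=V-\alpha_0(4V)^{1/3}+2$. With $\xi=x^2-\varepsilon_0$, the integral in eq.(18) is at most

$$\frac12\int_0^L\sqrt{\frac{\xi}{\xi+K}}\,d\xi\le\frac L2-\frac K4\log\Big(1+\frac LK\Big).$$

Eq.(17) gives $\gamma\ge c\,V^{K/4-C_1}Z$, with $C_1$ absolute.

In the two remaining cases $\mu<V+K$. We take $\Lambda=V+K$, so that $e^{-z^2/2}$ is comparable to $Z$.

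(c) Suppose that $q(-p)\le0$ for some $p\in[R,|z|-d]$. Apply eq.(18) with $\varepsilon_0=p^2$ on $(z,-p)$ and with $\varepsilon_0=-1$ on $(-p,t)$. The total exponent is at most

$$\int_p^{|z|}\Big(x-\frac{p^2}{2x}\Big)dx+\int_0^p\sqrt{x^2+1}\,dx\le\frac{z^2}2-\frac{p^2}2\log\frac{|z|}p+\log V.$$

The function $p^2\log(|z|/p)$ takes its minimum at an endpoint of the allowed interval. For large $V$ it is therefore at least $\frac13R^2\log V$. Thus $\gamma\ge c\,V^{R^2/6-C_2}Z$, with $C_2$ absolute.

We now fix $K$ and $R$, with $R^2\ge4(2N+1)$, so large that each of the cases (a)–(c) gives $\gamma\ge V^{N/2+1}Z$ for large $V$.

(d) It remains to treat the case $q>0$ on $[z+d,-R]$. On $[z,z+d]$ we have $q\ge-CV^{1/3}$, and $d^2V^{1/3}\to0$. Poincaré's inequality on this short interval gives, for $R\le\rho\le|z|-d$,

$$\int_{-\infty}^{-\rho}(\varphi'^2+q\varphi^2)\,dx>0\quad\text{if }\varphi(z)=0\text{ and }\varphi\not\equiv0\text{ on }(-\infty,-\rho). \tag{19}$$

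The combinations of the first $n+2$ eigenfunctions that vanish at $z$ form a space of dimension at least $N+1$. On this space the form of $H-\mu$ is nonpositive. By eq.(19) and monotonicity, each nonzero element satisfies

$$\int_{-\rho}^\infty(\varphi'^2+x^2\varphi^2)\,dx<\varepsilon(-\rho)\int_{-\rho}^\infty\varphi^2\,dx.$$

Let $\vartheta$ fall linearly from $\pi/2$ at $-\rho$ to $0$ at $-\rho/2$, and vanish thereafter. Choose $\varphi$ so that $\varphi\cos\vartheta$, extended by zero, is orthogonal to the first $N$ Hermite functions. The left side equals the sum of the same forms for $\varphi\cos\vartheta$ and $\varphi\sin\vartheta$, minus $\int\vartheta'^2\varphi^2$. Since $\rho^2/4\ge2N+1$, we obtain

$$\varepsilon(-\rho)\ge2N+1-\pi^2/\rho^2.$$

This is where the level index enters. It implies that, for large $V$,

$$|q|\le\bar q:=x^2-2N-1+10/x^2\qquad\text{on }[z,-R].$$

Direct differentiation shows that $Y=|x|^N\exp(-x^2/2+3/x^2)$ satisfies $Y'>0$ and $Y''\ge\bar qY$ for $x\le-R$. Comparison of the Volterra equations then gives

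$$|T(x,x')|\le Y(x)/Y'(x'),\qquad|\partial_xT(x,x')|\le Y'(x)/Y'(x').$$

The function $Y'$ is increasing, and $Y'(z)$ is comparable to $V^{(N+1)/2}Z$. Both $|f'(z)|$ and $\int_z^{-R}|r|\,dx$ are at most $C\gamma V^{1/4}$. Hence, on $[z,-R]$,

$$|f|\le CAY,\qquad|f'|\le CAY',\qquad A=\frac{\gamma}{V^{N/2+1/4}Z}. \tag{20}$$

Because $\varepsilon(-R)<R^2$, we have $t^2\le R^2+1$, and $q$ is bounded between $-R$ and $t$. Thus $|f|\le CA$ there as well. Eq.(16) now forces $A\ge c$, which completes the proof of eq.(12).

Next we identify the edges that realize the smallest gaps. The infimum (2) is attained. Indeed, by Helly's theorem a minimizing sequence has a pointwise convergent subsequence, and its eigenvalues converge because the oscillator has compact resolvent. Let $W$ be a minimizer, and put

$$F(x)=\int_{-\infty}^x(u^2-v^2),\qquad w=u'v-uv'=-\gamma\int_x^\infty uv.$$

The class $\mathcal M_V$ is invariant under translations, so the Hellmann–Feynman theorem gives

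$$\int x\,(u^2-v^2)\,dx=0. \tag{21}$$

Equivalently $\int F\,dx=0$, and hence $\min F<0$. Varying $W$ towards $V\theta(x-x_0)$, as in [10,11], gives $\int F\,dW\le VF(x_0)$ for every $x_0$. Therefore $dW$ has total mass $V$ and is concentrated on the global minima of $F$.

Interlacing makes $w$ positive at the zeros of $u$ and $v$. Between these zeros $w$ is monotonic, and it vanishes at $\pm\infty$. So $w>0$ everywhere, and $u/v$ increases between the zeros of $v$. At a critical point of $F$ we have $u=\pm v$ and $F''=\pm2w$, so the minima of $F$ have $u=v$. Each nodal interval of $v$ contains at most one such point, and the last one contains none.

A minimizer thus consists of at most $n+1$ jumps, all to the left of the last zero of $v$. For $n=0$ it is a single step, at every height $V$. For any $n$, $W=V$ beyond the last zero of $v$, so that $\mu\ge V+1$.

For $n\ge1$ we must exclude the additional jumps. Fix any $n$ and consider minimizers along a sequence $V\to\infty$, passing to subsequences as needed. By (I), $\gamma\le CV^{n/2+1/4}Z$. With $N=n$, we are therefore in case (d), and $A$ is bounded.

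For each fixed $\rho\ge R$ we eventually have $1\le\varepsilon\le\rho^2$ on $[-\rho,\infty)$. Hence $q$ converges almost everywhere to a limit $q_\infty$, with $0\le q_\infty\le x^2-1$ for $x\le-R$. The functions $u,v,f$ converge in $C^1$ on bounded intervals. They also converge in $L^2$ on right half-lines, since $q\ge x^2-R^2$ for $x \ge -R$.

By eqs.(14) and (20), $\|xf\|$ is bounded, so $f\to f_\infty$ in $L^2(\mathbb R)$. All three limits solve $y''=q_\infty y$ and decay at $+\infty$, so they are proportional. Taking scalar products with $f$ gives $u_\infty=c_1f_\infty$ and $v_\infty=c_2f_\infty$, with the limiting values of $c_1,c_2$.

The orthogonal combination $\tilde f=c_2u-c_1v$ therefore tends to zero on every right half-line, and $\int x\tilde f^2\,dx\to-\infty$. Insert the identity

$$u^2-v^2=(c_1^2-c_2^2)(f^2-\tilde f^2)+4c_1c_2f\tilde f$$

into eq.(21). It follows that $c_1^2-c_2^2\to0$. Since $w>0$, the limit of $c_1c_2$ is $-\frac12$. Thus $v_\infty=-u_\infty\ne0$.

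On $(-\infty,-R]$ the function $u_\infty^2$ is convex and integrable, so it has no zeros there. In particular $uv<0$ at $-R$ for large $V$. By the definition of $z$ and eq.(19), $v$ has at most one zero to the left of $-R$. Interlacing then shows that it has exactly one, $\zeta$, and that $u$ has none. So $W$ has at most one jump in $(-\infty,-R]$, and any such jump lies to the left of $\zeta$.

Suppose that $W$ also has a jump at $x_*>-R$. It precedes the last zero of $v$, so $x_*\le R$. Put

$$S=u+v,\qquad\sigma=\gamma+\|S\|_{L^2(0,\infty)}.$$

Since $S''=qS+\gamma u$, the functions $S/\sigma$ converge in the same sense as before to a solution of

$$S_\infty''=q_\infty S_\infty+\tau u_\infty,\qquad\tau\ge0,\qquad\tau+\|S_\infty\|_{L^2(0,\infty)}=1.$$

Then $F/\sigma$ converges locally uniformly to

$$F_\infty(x)=-2\int_x^\infty u_\infty S_\infty,$$

and $F_\infty$ must have a global minimum at $\lim x_*$.

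If $\tau=0$, then $S_\infty$ is a nonzero multiple of $u_\infty$. In that case $F_\infty$ is strictly monotonic and has no minimum. If $\tau>0$, then

$$\Big(\frac{S_\infty}{u_\infty}\Big)'=-\frac{\tau}{u_\infty^2}\int_x^\infty u_\infty^2\qquad(x\le-R).$$

Sturm comparison with $e^{-x^2/2}$ gives $u_\infty'/u_\infty\le|x|$ on this half-line. Consequently, for large negative $x$,

$$u_\infty S_\infty\ge-Cu_\infty^2+c\int_x^{-R}e^{-2|x|(x'-x)}\,dx'\ge-Cu_\infty^2+\frac{c}{4|x|}.$$

Thus $F_\infty\to-\infty$ as $x\to-\infty$, and again there is no minimum. This contradiction shows that for large $V$ every minimizer is a single step, at a point $s<\zeta$.

It remains to locate this step. We have $s\le z+d$, since otherwise $q(z+d)=(z+d)^2-\mu<0$. On $(s,\zeta)$ we have $q>0$, so $v$ is convex and decreases to zero.

This forces $m(s,\mu)=v'(s)/v(s)\le-|s|/2$. Otherwise the Riccati equation, with $q\ge x^2-K$, would give $(v'/v)'\ge s^2/2$ until $v'$ vanished, within a distance $1/|s|$ of $s$. Now $\mu<M_0(s)$, because $v$ has no zero in $(-\infty,s]$, and $m(s,E)$ decreases in $E$ below $M_0(s)$. Eq.(8) therefore gives $\mu>M_0(s)-5$.

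So $M_0(s)-V$ is bounded. By the converse noted after eq.(11), the minimizer lies at the anticrossing $(a,b)=(0,n)$. Eq.(5) gives $g_n(V)=\gamma_{0n}(1+o(1))$, and (II) is proved.

Finally, eq.(12) with $N=1$, together with $g_0\le CV^{1/4}Z$, gives the first part of (III). It also gives eq.(6) for $V\ge V_*$. For $V<V_*$ we have $\mathcal M_V\subset\mathcal M_{V_*}$, so $g_n(V)\ge g_n(V_*)\ge g_0(V_*)>0$. This proves eq.(6) for all heights.

In summary, the near touching of Landau branches found in [5] is the most extreme that a monotonic edge of the same height can produce between the two lowest branches. The value $0.12\,\hbar\omega_c$ computed there for one potential is thus the minimum of the lowest gap over all monotonic edges of height $5\hbar\omega_c$. For high edges the abrupt step minimizes each fixed gap, the minimal $n$-th gap is asymptotically $(2V)^{n/2}e^{-n}/\sqrt{n!}$ times the lowest, and no pair of branches comes closer than the lowest pair of the step. Eq.(3) is asymptotic and is not intended as a numerical approximation at moderate heights. We have not computed the thresholds $V_*$ and $V_n$ for $n\ge1$, and whether they can all be taken to be zero remains open.

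&nbsp;
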